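# Dynamical SU(2) → U(1) Breaking in the Holon Gauge Theory of Planar Antiferromagnets: a Proof at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

Farakos and Mavromatos proposed that a strong statistical $U_S(1)$ interaction makes an $SU(2)$ doublet of planar holons condense, giving masses to two of the three $SU(2)$ gauge bosons. We prove this for the Hamiltonian form of their lattice theory, at all sufficiently strong *finite* couplings. The holons are fully dynamical, and the model has no scalar field or four-fermion term. As in the original work, a mass is read off from the quadratic term induced in the $SU(2)$ field. For the two broken directions this term is of exact order $t^2/g^2$ at every wavelength, where $t$ is the hopping amplitude and $g$ the $U_S(1)$ coupling. For the third direction it vanishes at zero momentum. We also prove that a non-zero condensate forces non-zero masses at *every* coupling, both for the Hamiltonian and for the original Euclidean action. The main tool is a Gaussian domination inequality for time-smeared holon pairs. The existence of the condensate uses a recent certified bound for the spin-½ Heisenberg model.

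## 1 Introduction

Spin-charge separation leads to descriptions of planar antiferromagnets in terms of gauge fields. In ref. [1], a separation ansatz with holon spin flip was argued to give a lattice theory of an $SU(2)$ doublet of holons, coupled strongly to a statistical $U_S(1)$ field. The central claim was that the holons form a triplet condensate $u$ and break $SU(2)$ to $U(1)$. The gauge bosons $B^1,B^2$ then acquire a mass term proportional to $u^2$, while $B^3$ remains as the gauge field of the Abelian model of ref. [2]. This would be a Higgs mechanism with a composite Higgs field, of the kind envisaged in ref. [3].

The argument of ref. [1], which follows ref. [4], is carried out at infinite $U_S(1)$ coupling. It keeps the first term of a meson action and inserts a condensate inferred from quenched simulations. Later work located the condensate at a stationary point of an effective potential [5]. The Hamiltonian theory is known to reduce to the Heisenberg antiferromagnet at leading order in strong coupling [6], and simulations find an ordered phase [7].

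Rigorous results are available for related systems. Salmhofer and Seiler [8] proved chiral symmetry breaking at infinite gauge coupling in four or more dimensions. Order has also been proved in lattice models with explicit four-fermion terms [9]. Recently Chadha *et al.* [10] gave a computer-assisted proof of Néel order for the spin-½ Heisenberg model on the square lattice. Mishra and Senthilkumar [11] extended that bound to all translation-invariant energy minimisers, and carried it to the Hubbard model by a multiscale analysis. These last results concern the order parameter in models without gauge fields. We know of no earlier proof of the condensate, or of the gauge-boson masses, in the planar gauge theory at finite coupling.

In this article we prove both. The obstacle is that the holon interaction is retarded and is generated entirely by the gauge field. The Hamiltonian therefore has no quartic term to complete to a square, as the usual infrared bounds require [12]. We regard the history of hops along each link as a state in a fermionic Fock space. Reflection positivity [13] shows that a unitary inserted in this space cannot increase the partition function. A suitable unitary creates holon pairs and acts as a source for the condensate. A longitudinal source then gives an infrared bound. A transverse source gives a lower bound on the mass, in the spirit of Josephson's relation between stiffness and order parameter [14].

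Section 2 defines the model and states the results. Section 3 derives the basic inequality. Section 4 obtains the masses and the condensate, and then treats the Euclidean action of ref. [1]. Section 5 contains our conclusions.

## 2 The Holon Model and its Local Symmetries

### 2.1 The Hamiltonian

Consider a square torus of even side $L\ge4$, and put $\epsilon_x=(-1)^{x_1+x_2}$. Each site carries the two holon operators $\psi_x=(\psi_{x1},\psi_{x2})$ of ref. [1]. We write

$$q_x=\psi_x^\dagger\psi_x-1,\qquad \mathbf S_x=\tfrac12\psi_x^\dagger\boldsymbol\sigma\psi_x,\qquad \mathcal A_x=\epsilon_xS^3_x .$$

The operator $\mathcal A_x$ is the staggered form of the triplet mass term. Each link $e=(x,y)$ carries a $U_S(1)$ variable $U_e=e^{i\theta_e}$ and an integer electric field, with $[E_e,U_e]=U_e$. It also carries an external matrix $V_e\in SU(2)$. The Kogut–Susskind Hamiltonian [15] is

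$$H=g^2\sum_eE_e^2-\kappa\sum_p\cos\theta_p-t\sum_eT_e-m\sum_x\mathcal A_x,\qquad T_e=\epsilon_x\eta_{xy}\big(\psi_x^\dagger U_eV_e\psi_y+\text{h.c.}\big). \tag{1}$$

Here $g,t>0$ and $\kappa\ge0$, and $m\ge0$ is a source to be removed at the end. The signs $\eta_{xy}=-\eta_{yx}$ describe the $\pi$-flux phase assumed in ref. [1]. They are $\eta_{x,x+\hat1}=1$ and $\eta_{x,x+\hat2}=(-1)^{x_1}$, with an extra minus sign on the links from $x_\mu=L-1$ to $x_\mu=0$.

The static charges $j_x=\operatorname{div}E(x)-q_x$ commute with $H$. We write $\mathrm{Tr}_j$ for the trace in the sector $j$. Physical states obey Gauss's law $j=0$, so

$$Z[V]=\mathrm{Tr}_0\,e^{-\beta H}=e^{-\beta F[V]} .$$

Unless $V$ is displayed, $V=1$. Thermal averages are denoted by $\langle\cdot\rangle$. At $m=0$ we denote the lowest physical energy by $E_0$, and the equal mixture of the physical ground states by $\omega$.

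Lattice translations and rotations preserve $H$ when combined with sign changes $\psi_x\to\pm\psi_x$ and, if they exchange the sublattices, a colour flip. Hence $\langle\mathcal A_x\rangle$, $\langle T_e\rangle$ and $\langle E_e^2\rangle$ do not depend on position or direction.

### 2.2 Condensate and Gauge-Boson Masses

We measure order by

$$\mathcal S_L=\omega\Big(\big(L^{-2}\textstyle\sum_x\mathcal A_x\big)^2\Big),\qquad u=\liminf_{m\downarrow0}\,\liminf_{\beta\to\infty}\,\liminf_{L\to\infty}\,\langle\mathcal A_x\rangle .$$

For a real link field $B$, the quadratic term induced in colour direction $\alpha$ is

$$\Pi^\alpha(B)=\frac{d^2}{d\lambda^2}F\big[V_e=e^{i\lambda B_e\sigma_\alpha/2}\big]\Big|_{\lambda=0}.$$

The unbroken $U(1)$ gives $\Pi^1=\Pi^2$. Consider the minimum and the maximum of $\Pi^1(B)/\|B\|^2$ over all $B\neq0$ with $\operatorname{div}B=0$, uniform fields included. Let $\rho_-$ be the lower limit of the minimum and $\rho_+$ the upper limit of the maximum, taken in the same order as for $u$.

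Thus $\rho_->0$ means that $B^1$ and $B^2$ have a mass term at every wavelength. If the $SU(2)$ field is given a weak coupling $g_2$, its squared screening mass at lowest order is proportional to $g_2^2$ times this coefficient.

**Theorem 1 (all couplings).** *For all $g,t>0$ and $\kappa\ge0$,*

$$\rho_-\ \ge\ \frac{t^2u^3}{16\,(ug^2+t)} . \tag{2}$$

*For $m>0$, $\beta<\infty$ and $B$ uniform along a lattice axis, $|\Pi^3(B)|\le Ce^{-cL}\|B\|^2$, with $C,c>0$ independent of $L$.*

**Theorem 2 (strong finite coupling).** *There is $\delta>0$ such that, whenever $0<t\le\delta g^2$ and $0\le\kappa\le\delta t$,*

$$\liminf_{L\to\infty}\mathcal S_L\ge7\times10^{-4},\qquad u\ge0.026,\qquad 4\times10^{-5}\,\frac{t^2}{g^2}\le\rho_-\le\rho_+\le7\,\frac{t^2}{g^2}.$$

For the conventional couplings, with $t$ fixed and $\kappa\propto g^{-2}$, Theorem 2 covers every sufficiently large $g$. Its proof uses the following result.

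**Heisenberg bound** (ref. [10], in the form of ref. [11], Corollary 1.3). *Take a translation-invariant state of the spin-½ Heisenberg antiferromagnet on $\mathbb Z^2$ that minimises the energy density. Average it over spin rotations, the symmetries of the square and time reversal. Then the positive measure whose Fourier coefficients are the correlations of one spin component has an atom of mass at least $0.00076$ at $(\pi,\pi)$.*

### 2.3 Positivity of the Holon Measure

We first record a consequence of the known absence of a sign problem [7]. Apply the Trotter formula in the $\theta$ representation, and write the projector on a charge sector as an integral over angles $\vartheta_x$. The heat kernels of $g^2E^2$ and the plaquette factors form a positive measure $d\mu(\theta,\vartheta)$.

The holon trace factorises over the two colours. Let $\mathcal D(\theta)$ be the trace for colour 1, including the factor $\exp i\sum_x\vartheta_x(\psi_{x1}^\dagger\psi_{x1}-\frac12)$. The antiunitary map $\psi_x\to\epsilon_x\psi_x^\dagger$ preserves this factor and the hopping term, and reverses $m$. The trace for colour 2 is therefore $\overline{\mathcal D(\theta)}$, and

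$$\mathrm{Tr}_j\,e^{-\beta H}=\lim\int d\mu\;e^{i\sum_x j_x\vartheta_x}\,|\mathcal D(\theta)|^2\ \le\ Z . \tag{3}$$

In particular, at $m=0$ we have $H\ge E_0$ in every charge sector.

## 3 Gaussian Domination for Holon Pairs

### 3.1 Link Operators

Divide $[0,\beta]$ into steps $s=1,\dots,N_t$ of length $\Delta$, and introduce Grassmann doublets $\chi_x(s),\bar\chi_x(s)$. Define a linear map $\mathcal T$ to operators as follows. Arrange a monomial with later times on the left, substitute $\chi_x\to\psi_x$ and $\bar\chi_x\to\epsilon_x\psi_x^\dagger$, and antisymmetrise factors at equal times.

With $w=t\Delta$, we replace $e^{-\Delta H}$ at step $s$ by

$$e^{-\Delta g^2\sum E_e^2}\,e^{\Delta\kappa\sum\cos\theta_p}\;\mathcal T\exp\Big\{w\sum_e\eta_{xy}\big(\bar\chi_xU_eV_e\chi_y-\bar\chi_yU_e^\dagger V_e^\dagger\chi_x\big)+\frac{\Delta m}2\sum_x\bar\chi_x\sigma_3\chi_x\Big\}.$$

At fixed $L$ and $\beta$, the resulting traces converge as $\Delta\to0$, as do their derivatives in $V$ and the traces with the insertions used below. Indeed, they are Riemann approximations to Dyson series about $g^2\sum E_e^2$. The heat operator of this term is trace class, and the rest of $H$ is bounded.

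To each link attach a fermionic Fock space with modes $a_{cs}$ and $b_{cs}$, where $c$ is the colour. These modes record hops in the two directions. For a mode $i$, set $\xi_{xi}=\bar\chi_{xc}(s)$ if $i=a_{cs}$, and $\xi_{xi}=\chi_{xc}(s)$ if $i=b_{cs}$. Let $*$ be the antilinear, order-reversing map that exchanges $\chi$ and $\bar\chi$. For an operator $M$ on the Fock space that preserves fermion parity, define

$$[M]_{xy}=\sum_{A,A'}M_{AA'}\;w^{(|A|+|A'|)/2}\,\eta_{xy}^{|A|}\;\xi_x^A\,(\xi_y^{A'})^* . \tag{4}$$

Here $A,A'$ run over the occupation basis, and $\xi^A$ is the ordered product.

Let $\Gamma_e$ be the second quantisation of $V_e\oplus\bar V_e$. Then $[\Gamma_e]_{xy}$ is the product over $s$ of the hopping exponentials on $e$, with $U_e$ omitted. For a Hermitian matrix $f$ in colour and time, put $P_f=w^{-1}\sum f_{ik}\,a_i^\dagger b_k^\dagger$. Directly from the definitions,

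$$[P_fM]_{xy}=(\bar\chi_xf\chi_x)[M]_{xy},\qquad [MP_f^\dagger]_{xy}=(\bar\chi_yf\chi_y)[M]_{xy},\qquad \Gamma_e^{-1}P_f\Gamma_e=P_{V_e^\dagger fV_e}. \tag{5}$$

Now expand $e^{\Delta\kappa\cos\theta_p}=\sum_\nu I_\nu(\Delta\kappa)e^{i\nu\theta_p}$, where $I_\nu\ge0$, and take the gauge trace in the electric basis. The flux after step $s$ is

$$E_e(s)=E_e(0)+\sum_{s'\le s}\big(N^a_{s'}-N^b_{s'}+(\partial\nu)_e(s')\big).$$

Here $N^{a}_s$ and $N^b_s$ are occupation numbers, and $\partial\nu$ is the oriented sum over the plaquettes adjacent to $e$. The gauge field thus contributes the non-negative diagonal operator

$$Q_e=\mathbf 1[E_e(N_t)=E_e(0)]\;\exp\Big(-\Delta g^2\sum_{s=1}^{N_t}E_e(s)^2\Big),$$

which commutes with $\Gamma_e$. We obtain

$$Z[V]=\sum_{E(0),\,\nu}\ \prod_{p,s}I_{\nu_p(s)}(\Delta\kappa)\ \Big(\bigotimes_x\mathcal I_x^{\,\operatorname{div}E(0)(x)}\Big)\prod_e[Q_e\Gamma_e]_e , \tag{6}$$

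with the single-site functionals

$$\mathcal I_x^{\,q}(G)=\operatorname{tr}\Big(\mathbf 1[q_x=q]\;\mathcal T\big(G\,e^{\frac12\Delta m\sum_s\bar\chi_x\sigma_3\chi_x}\big)\Big).$$

These vanish on monomials with unequal numbers of $\chi$ and $\bar\chi$. For that reason the holon trace factorises over sites without signs.

### 3.2 The Basic Inequality

For each link let $W_e$ be a parity-preserving operator, which may depend on the integers that enter $Q_e$. Let $\mathcal Z(W)$ be (6) with $Q_e\Gamma_e$ replaced by $Q_e^{1/2}W_eQ_e^{1/2}$. When only one $W_e$ differs from $1$, write $\langle W_e\rangle_e=\mathcal Z(W)/Z$.

**Lemma 1.** *If $\|W_e\|\le1$ for all $e$, then $|\mathcal Z(W)|\le Z$. If $W_e\ge0$, then $\langle W_e\rangle_e\ge0$.*

*Proof.* Let $x\mapsto x'$ be a reflection through midpoints of links, which cuts the torus into a left and a right half. For $x_1'=L-1-x_1$, the signs satisfy $\eta_{y'x'}=\eta_{xy}$, and $\eta_{xx'}=1$ on cut links with $x$ on the left. The lattice symmetries reduce any other cut to this one.

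Let $\Theta$ be the reflection combined with $*$. From (4),

$$\Theta[M]_{xy}=[M^\dagger]_{y'x'} .$$

The orientation of a link is immaterial. Reversing it only reorders the Grassmann factors in (4). This replaces $M$ by its transpose, multiplied on each side by a signed permutation that exchanges $a$ and $b$ modes. The two permutations are mutually inverse, because $[1]_{xy}=[1]_{yx}$. Norms and positivity are therefore preserved.

Reflect the integers $E(0),\nu$ by reflecting each link or plaquette and reversing its orientation. This fixes the integers on cut links and cut plaquettes, and changes the sign of $\operatorname{div}E(0)$. The site functionals obey

$$\mathcal I_{x'}^{-q}(\Theta G)=\overline{\mathcal I_x^{\,q}(G)} .$$

To see this, take a monomial with $k$ factors of each kind. Reversing their order gives $(-1)^k$, and $\epsilon_{x'}=-\epsilon_x$ gives another $(-1)^k$. What remains is conjugation by the antiunitary map $\psi\leftrightarrow\psi^\dagger$, which reverses $q$. The mass factor is mapped to the mass factor at $x'$.

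Orient the cut links from left to right. Since each bracket is even, their product is the bracket of the tensor product. Fix the integers on the cut, and perform all other sums and site functionals in each half. This gives

$$\mathcal Z(W)=\sum_{\rm cut}\Big(\prod_{\text{cut }p,\,s}I_{\nu_p(s)}\Big)\Big\langle v_{\rm L},\ \bigotimes_{\text{cut }e}Q_e^{1/2}W_eQ_e^{1/2}\ v_{\rm R}\Big\rangle .$$

Here $v_{\rm L}$ is a vector determined by the left half, and $v_{\rm R}$ is obtained by the same rule from the $\Theta$-image of the right half. If the halves are mirror images, then $v_{\rm L}=v_{\rm R}$. Choosing a cut through $e$ proves the second assertion.

For contractions, the Schwarz inequality gives

$$|\mathcal Z(W)|^2\le\mathcal Z(W^{\rm L})\,\mathcal Z(W^{\rm R}).$$

The families $W^{\rm L},W^{\rm R}$ consist of one half and its mirror image, with $W_e=1$ on the cut. If the cut meets a link with $W_e\ne1$, at least one of these families has more identity links than $W$.

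Let $z_k$ be the supremum of $|\mathcal Z(W)|$ over families of contractions with at least $k$ identity links. It is finite, since $\|Q_e\|\le e^{-\Delta g^2E_e(0)^2}$ and $\sum_\nu I_\nu<\infty$. We have shown that $z_k^2\le z_0z_{k+1}$, and clearly $z_{k+1}\le z_k$. By induction all the $z_k$ equal $z_0$, and the last of them is $Z$. ∎

### 3.3 Insertion of Holon Pairs

An instantaneous pair has a divergent norm in the link Fock space as $\Delta\to0$, so we smear it in time. Divide $[0,\beta]$ into slabs $I$ of length $\tau=n\Delta$, where

$$\tau\,(g^2+t)\le\tfrac12 . \tag{7}$$

For a Hermitian colour matrix $\sigma$, define

$$O_{x,I}[\sigma]=\frac{\tau}{2n^2}\sum_{s,s'\in I}\bar\chi_x(s)\,\sigma\,\chi_x(s').$$

Let $O_x[\sigma]$ be the sum of these over any chosen set of $r$ slabs.

**Lemma 2.** *Let $\sigma$ be a Pauli matrix, $h$ a complex link field, and*

$$\mathcal Y=\sum_{e=(x,y)}\big(h_e\,O_x[\sigma]-\bar h_e\,O_y[V_e^\dagger\sigma V_e]\big).$$

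*For all sufficiently small $\Delta$, up to terms of third order in $h$ and $V-1$,*

$$\frac{Z[V]}{Z}\ \mathrm{Re}\,\big\langle1+\mathcal Y+\tfrac12\mathcal Y^2\big\rangle_V\ \le\ 1+\frac r{t^2}\,\|h\|^2 . \tag{8}$$

*Proof.* By (5), the pair operator that represents $O_{x,I}[\sigma]$ is

$$P_I=\frac1{2nt}\sum_{s,s'\in I}\sum_{c,c'}\sigma_{cc'}\,a^\dagger_{cs}b^\dagger_{c's'} .$$

It conserves $N^a-N^b$, so it preserves the range of $Q=Q_e$ and changes the flux only inside $I$. On that range set $X_I=Q^{-1/2}P_IQ^{1/2}$, and set $X_I=0$ on the kernel. Write $P=\sum P_I$ and $X=\sum X_I$.

We apply Lemma 1 to the unitaries

$$W_e=\exp\big(h_eX-\bar h_eX^\dagger\big)\,\Gamma_e .$$

Expand to second order, and use $X^\dagger X=XX^\dagger+[X^\dagger,X]$:

$$\begin{aligned}Q^{1/2}WQ^{1/2}={}&Q\Gamma+hPQ\Gamma-\bar h\,QP^\dagger\Gamma+\tfrac12\big(h^2P^2Q-2|h|^2PQP^\dagger+\bar h^2QP^{\dagger2}\big)\\&-\tfrac12|h|^2\,Q^{1/2}[X^\dagger,X]\,Q^{1/2}+\dots\end{aligned}$$

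The expansion may be made under the sums in (6). The norm of $X$ grows at most exponentially in the integers, and their weights decay faster than exponentially.

By (5), the first line produces the left side of (8). For $I\ne I'$, the operator $X_I$ depends on slab $I'$ only through its net particle number, which $X_{I'}$ conserves. Hence $[X_I^\dagger,X_{I'}]=0$. Also $\langle X_IX_I^\dagger\rangle_e\ge0$ by Lemma 1. It therefore suffices to prove

$$\langle X_I^\dagger X_I\rangle_e\le2/t^2 . \tag{9}$$

Adding a pair at times $s,s'$ changes the flux between them by $\pm1$. The corresponding matrix element of $X_I$ has modulus $\zeta_{ss'}/2nt$, where

$$\zeta_{ss'}^2=\exp\Big(\Delta g^2\sum_{s''}\big(1\pm2E_e(s'')\big)\Big).$$

The sum runs over the affected steps, and $E_e$ is evaluated in the initial state.

Let $N$ be the initial number of particles in $I$. A given final basis state arises from at most $(N+2)^2/4\le\frac98\,2^N$ initial ones, and $P_I$ has $2n^2$ terms. The Schwarz inequality gives the operator bound

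$$X_I^\dagger X_I\ \le\ \frac9{16\,t^2}\cdot\frac1{n^2}\sum_{s,s'\in I}2^N\zeta_{ss'}^2 .$$

By Lemma 1 we may take $\langle\cdot\rangle_e$ of both sides.

The factor $2^N$ doubles the hopping on $e$ during $I$. The factor $\zeta^2_{ss'}$ replaces $g^2E_e^2$ by $g^2(E_e\mp1)^2-2g^2$ during part of $I$. Therefore, as $\Delta\to0$,

$$\langle2^N\zeta_{ss'}^2\rangle_e\to Z^{-1}\,\mathrm{Tr}_0\big(e^{-(\beta-\tau)H}e^{-v_1H_1}e^{-v_2H_2}e^{-v_3H_1}\big),\qquad v_1+v_2+v_3=\tau,$$

where $H_1=H-tT_e$ and $H_2=U_e^{\pm1}H_1U_e^{\mp1}-2g^2$.

Conjugation by $U_e$ only moves the trace to another charge sector. From (3) and $\|T_e\|=2$ we get $\mathrm{Tr}_0\,e^{-\beta H_i}\le e^{2\beta(g^2+t)}Z$ for $i=1,2$. Hölder's inequality for traces then bounds the limit by $e^{2\tau(g^2+t)}\le e$. Since $9e/16<2$, this proves (9). ∎

## 4 Dynamical Breaking of SU(2) at Finite Coupling

### 4.1 The Massive Gauge Bosons

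In Lemma 2 take all $r=\beta/\tau$ slabs, $\sigma=\sigma_2$ and $V_e=e^{iB_e\sigma_1/2}$. Let $h$ and $B$ be real and divergence-free.

We have $V_e^\dagger\sigma_2V_e=\sigma_2+B_e\sigma_3+O(B_e^2)$. The first-order part of $\mathcal Y$ vanishes identically, because $\operatorname{div}h=0$. Thus, to second order,

$$\mathcal Y=-\sum_eh_eB_e\,O_y[\sigma_3].$$

The first derivative of $Z[V]$ vanishes by the unbroken $U(1)$. With $\bar u=\beta^{-1}\langle O_x[\sigma_3]\rangle$, the second-order part of (8) reads

$$-\tfrac12\Pi^1(B)-\bar u\sum_eh_eB_e\ \le\ \frac{\|h\|^2}{t^2\tau}.$$

Choose $h=-\frac12t^2\tau\bar uB$ and let $\Delta\to0$. This gives

$$\Pi^1(B)\ \ge\ \tfrac12\,t^2\tau\,\bar u^2\,\|B\|^2 . \tag{10}$$

It remains to remove the smearing. By Hölder's inequality and (3), the same-site holon propagator has a time derivative bounded by $\|[H,\psi_{xc}]\|\le2t+m/2$. Its jump at equal times drops out, since $\sigma_3$ is traceless. The mean time separation in a slab is $\tau/3$. Hence $|\bar u-\langle\mathcal A_x\rangle|\le t\tau$ for $m\le2t$.

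As $\beta\to\infty$, any $\tau$ allowed by (7) can be approached from below by divisors of $\beta$. Therefore

$$\rho_-\ge\tfrac12t^2\tau\,(u-t\tau)_+^2 .$$

For $u>0$, the value $\tau=u/[2(ug^2+t)]$ satisfies (7) and $t\tau\le u/2$, and it yields (2). For $u=0$, inequality (2) follows from (10) directly.

### 4.2 The Massless Gauge Boson

Here we adapt the idea of Vafa and Witten [16], that a fermion mass gives estimates uniform in the gauge field. Let $\mathcal D(b)$ be the trace of section 2.3 with $\theta_e\to\theta_e+b$ on all links along one axis. A uniform field $B^3=b$ gives

$$Z[b]=\lim\int d\mu\ \mathcal D(b/2)\,\overline{\mathcal D(-\bar b/2)},$$

which is analytic in $b$.

Up to a phase independent of $b$, we have $\mathcal D(b)=\det(1+\mathcal U)$. Here $\mathcal U$ is $e^{i\vartheta}$ times the propagator over $[0,\beta]$ of the one-particle equation

$$\dot\phi=-\big(\mathsf k(s)-\tfrac m2\epsilon\big)\phi .$$

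The hopping matrix $\mathsf k$ anticommutes with $\epsilon$, and $\|\mathsf k-\mathsf k^\dagger\|\le4t\sinh|\mathrm{Im}\,b|$. Define $b_0$ by $4t\sinh b_0=m/2$. In the strip $|\mathrm{Im}\,b|\le b_0$,

$$\frac d{ds}(\phi,\epsilon\phi)\ge\frac m2\,\|\phi\|^2 .$$

Suppose $\phi(0)$ is an eigenvector of $\mathcal U$ whose eigenvalue has modulus $e^{\beta\gamma}$. Then $e^{-2\gamma s}(\phi,\epsilon\phi)$ takes equal values at $s=0$ and $s=\beta$. This forces $|\gamma|\ge m/4$. Consequently $\mathcal D$ has no zero in the strip, and $|\ln|\mathcal D||\le CL^2$ there, uniformly in the gauge field and the time step.

A gauge transformation shows that $\mathcal D$ has period $2\pi/L$. So does $\ln\mathcal D$, because no zero appears as $t$ is lowered to $0$. Write $\ln\mathcal D=\sum_kc_ke^{ikLb}$. The bound on the real part along both edges of the strip gives $|c_k|\le CL^2e^{-|k|Lb_0}$ for $k\ne0$.

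Since $|\mathcal D(0)|^2d\mu$ is positive, it follows that $Z[b]/Z=1+O(L^2e^{-Lb_0/2})$ for $|\mathrm{Im}\,b|\le b_0$ and large $L$. Cauchy's formula bounds the second derivative, which completes the proof of Theorem 1.

### 4.3 Energy Estimates at Strong Coupling

Let $m=0$ and $\kappa\le t\le g^2/16$. In this subsection and the next, $C$ denotes absolute constants.

Let $p_e$ project on $E_e=0$. If $A$ is self-adjoint, $p_eAp_e=0$ and $G>\|A\|$, then

$$GE_e^2-A\ \ge\ (G-\|A\|)(1-p_e)-p_eA-Ap_e\ \ge\ -\frac{p_eA^2p_e}{G-\|A\|}.$$

The anticommutation relations give $p_eT_e^2p_e=p_eY_e$, where

$$Y_e=1-q_xq_y-4\,\mathbf S_x\cdot\mathbf S_y,\qquad0\le Y_e\le4 .$$

For the lower link $e$ of a plaquette, $p_e\cos^2\theta_p\,p_e=p_e/2$. Thus, for $G>2t$ and $G'>\kappa$,

$$H\ \ge\ (g^2-G-G')\sum_eE_e^2-\frac{t^2}{G-2t}\sum_eY_e-\frac{\kappa^2L^2}{2(G'-\kappa)} . \tag{11}$$

Take $G=3g^2/8$ and $G'=g^2/8$. Then $H\ge\frac12g^2\sum E_e^2-40t^2L^2/g^2$. A physical state without flux has mean energy zero, so $E_0\le0$. Using also $T_e=(1-p_e)T_e+p_eT_e(1-p_e)$ and Gauss's law, we find

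$$\omega(E_e^2)\le\frac{40\,t^2}{g^4},\qquad|\omega(T_e)|\le4\,\omega(E_e^2)^{1/2}\le\frac{26\,t}{g^2},\qquad\omega(q_x^2)\le\frac{640\,t^2}{g^4}. \tag{12}$$

For an upper bound on $E_0$, let $\Phi$ have no flux and one holon per site, with the colours in the Heisenberg ground state. It maximises $\sum_eY_e$ among such states, and we call the maximum $L^2y_L$.

Use the physical trial state $e^{\mathcal R}\Phi$, with $\mathcal R=(t/g^2)\sum_e[T_e,p_e]$. One has

$$\Big[g^2\sum_eE_e^2,\ \mathcal R\Big]=t\sum_e(T_ep_e+p_eT_e).$$

Every commutator in the Taylor expansion of $e^{-\mathcal R}He^{\mathcal R}$ is therefore a sum of bounded local terms. At order $t^2/g^2$, the hopping term contributes $-2L^2y_L$ and the electric term $+L^2y_L$. Bounding the Taylor remainders in norm gives

$$E_0\ \le\ -\frac{t^2}{g^2}L^2\Big(y_L-C\frac t{g^2}-C\frac\kappa t\Big). \tag{13}$$

### 4.4 Formation of the Holon Condensate

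The estimates above control only finite distances. The next lemma passes from a finite block to the whole torus. For an $\ell\times\ell$ block, with $\ell\le L$, put

$$b_\ell=\omega\Big(\big(\ell^{-2}\textstyle\sum_{x\in\text{block}}\mathcal A_x\big)^2\Big).$$

**Lemma 3.** *For $\kappa\le t\le g^2/16$,*

$$\mathcal S_L\ \ge\ b_\ell-C\ell^{-2/3}-C\,t^2/g^4 .$$

*Proof.* Shift $H$ so that $E_0=0$. Set $\tau=1/(4g^2)$, $J=4t^2/g^2$ and $\beta=R\tau$ with $R$ an integer. Let $\phi$ be a normalised real plane wave of momentum $\pm k$, with $0<|k|\le1$. Write $\hat k^2=\sum_\mu(2-2\cos k_\mu)$ and $O_I(\phi)=\sum_x\phi_xO_{x,I}[\sigma_3]$.

We use Lemma 2 twice, with $V=1$. The first-order terms vanish by $SU(2)$ invariance.

First take all the slabs and $h_e=(\phi_x-\phi_y)/\hat k^2$. Then $\mathcal Y=\sum_IO_I(\phi)$ and $\|h\|^2=1/\hat k^2$, so

$$\Big\langle\Big(\sum_IO_I(\phi)\Big)^2\Big\rangle\le\frac{2R}{t^2\hat k^2}.$$

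Next take one slab and $h_e=i(\phi_x+\phi_y)/(8-\hat k^2)$. Then $\mathcal Y=iO_I(\phi)$, so

$$-\big\langle O_I(\phi)^2\big\rangle\le\frac2{t^2(8-\hat k^2)}\le\frac2{t^2\hat k^2}.$$

Together these give

$$\sum_{I\ne I'}\big\langle O_I(\phi)\,O_{I'}(\phi)\big\rangle\le\frac{4R}{t^2\hat k^2}. \tag{14}$$

As $\Delta\to0$, inserting $O_{x,I}[\sigma_3]$ replaces the factor $e^{-\tau H}$ of that slab by $\tau\hat O_x$, where

$$\hat O_x=\frac{\epsilon_x}{2\tau^2}\sum_c(\sigma_3)_{cc}\int_{0<s'<s<\tau}\!\!ds\,ds'\;e^{-(\tau-s)H}\Big(\psi_{xc}^\dagger e^{-(s-s')H}\psi_{xc}-\psi_{xc}e^{-(s-s')H}\psi^\dagger_{xc}\Big)e^{-s'H}.$$

This operator is self-adjoint and gauge invariant. The left side of (14) becomes

$$\frac{R\tau^2}Z\sum_{i=0}^{R-2}\mathrm{Tr}_0\big(\hat O(\phi)\,e^{-i\tau H}\,\hat O(\phi)\,e^{-(R-2-i)\tau H}\big),$$

where $i$ is an integer index and every term is non-negative. Keep finitely many terms, let $R\to\infty$, and then sum over all $i$. For any energy $\varepsilon>0$, the geometric series is at least $(\tau\varepsilon)^{-1}\mathbf 1[H\le\varepsilon]$. We obtain the infrared bound

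$$\omega\big(\hat O(\phi)\,\mathbf 1[H\le\varepsilon]\,\hat O(\phi)\big)\le\frac{64\,\varepsilon}{J\hat k^2}. \tag{15}$$

We now compare $\hat O_x$ with $\mathcal A_x$. By (3), $H\ge0$ in every sector. For a ground state $\Omega$, therefore,

$$\|(e^{-vH}-1)A\Omega\|\le v\,\|[H,A]\| .$$

Apply this to $A=\psi_{xc}$, $\psi^\dagger_{xc}$ and $\mathcal A_x$, whose commutators with $H$ have norm at most $Ct$. The difference $D_x=\mathcal A_x-\hat O_x$ then satisfies

$$\omega(D_x^\dagger D_x)\le C\,t^2/g^4 . \tag{16}$$

High energies are controlled by the double commutator and (12):

$$\omega\big(\mathcal A(\phi)H\mathcal A(\phi)\big)=\frac t8\sum_e(\phi_x+\phi_y)^2\,\omega(T_e)\le7J . \tag{17}$$

Split the structure factor $\mathcal G(k)=\omega(\mathcal A(\phi)^2)$ at the energy $\varepsilon=J|k|$. Use (17) above this energy and (15) below it:

$$\mathcal G(k)\le\frac C{|k|}+2\,\omega\big(D(\phi)^\dagger D(\phi)\big).$$

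Sum over an orthonormal basis of plane waves with $0<|k|\le k_0\le1$. Parseval's identity and (16) give

$$L^{-2}\sum_{0<|k|\le k_0}\mathcal G(k)\le Ck_0+C\,t^2/g^4 .$$

Finally, $b_\ell=L^{-2}\sum_kf_\ell(k)\,\mathcal G(k)$, where the block form factor obeys $0\le f_\ell\le\min\{1,\,C(\ell|k|)^{-2}\}$. The term $k=0$ is $\mathcal S_L$. Since $L^{-2}\sum_k\mathcal G(k)\le\frac14$, the momenta $|k|>k_0$ contribute at most $C(\ell k_0)^{-2}$. Take $k_0=\ell^{-2/3}$. ∎

*Proof of Theorem 2.* Consider any sequence with $L\to\infty$, $t/g^2\to0$ and $\kappa/t\to0$. As in ref. [11], we compare it with the energy minimisers of the Heisenberg model. Pass to a subsequence along which all local expectations of the operators $\mathbf S_x$ and $q_x$ converge. By (12), the limit has one holon per site. It is therefore a translation-invariant state of spins ½.

In (11) take $G=(1-\lambda)g^2$ and $G'=\lambda g^2$, and compare with (13). Pass to the limit, and then let $\lambda\downarrow0$. The density of $\sum_eY_e$ in the limit state is at least $\lim y_L$. The limit state thus minimises the Heisenberg energy density.

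Its value of $b_\ell$ is unchanged by the averaging in the Heisenberg bound, and is at least the mass of the atom at $(\pi,\pi)$. Hence $\lim b_\ell\ge0.00076$ for every fixed $\ell$. Lemma 3, with $\ell\to\infty$, gives $\liminf\mathcal S_L\ge0.00076$ along every such sequence. If the first assertion of the theorem failed for arbitrarily small $\delta$, we could select a sequence contradicting this.

From now on the couplings are fixed. For $u$ we use the trial state of ref. [17]. Let $\mathcal A=\sum_x\mathcal A_x$. Choose a ground state $\Omega$ with $\|\mathcal A\Omega\|^2\ge L^4\mathcal S_L$ that is an eigenvector of the colour rotation by $\pi$ about axis 1. The normalised vector

$$\frac1{\sqrt2}\Big(\Omega+\frac{\mathcal A\Omega}{\|\mathcal A\Omega\|}\Big)$$

has an expectation of $\mathcal A$ of at least $L^2\mathcal S_L^{1/2}$. By (17), its energy at $m=0$ is $E_0+O(L^{-2})$.

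For $\beta\ge2$, the thermal energy exceeds the lowest energy $E_{\min}$ by at most

$$\frac2\beta\ln\mathrm{Tr}_0\,e^{-\beta(H-E_{\min})/2}=O(L^2/\beta).$$

It follows that

$$E_0-m\langle\mathcal A\rangle\le\langle H\rangle\le E_0-mL^2\mathcal S_L^{1/2}+O(L^{-2})+O(L^2/\beta).$$

Therefore $u^2\ge7\times10^{-4}$. With $\delta\le0.002$, inequality (2) gives the stated lower bound on $\rho_-$.

For the upper bound, the current-current part of $\Pi^1$ is non-positive, so $\Pi^1(B)\le\frac t4\sum_eB_e^2\langle T_e\rangle$. The thermal average of the $m=0$ Hamiltonian is at most $mL^2+O(L^2/\beta)$. Hence the derivation of (12) applies to thermal averages in the limit that defines $\rho_+$. This gives $\rho_+\le7t^2/g^2$. ∎

### 4.5 The Euclidean Lattice Action

The same method gives an exact form of the mass formula of ref. [1], for the action used there:

$$S=-\frac K2\sum_{x,\mu}\big(\bar\Psi_x\gamma_\mu U_{x\mu}V_{x\mu}\Psi_{x+\hat\mu}-\bar\Psi_{x+\hat\mu}\gamma_\mu U_{x\mu}^\dagger V_{x\mu}^\dagger\Psi_x\big)+\beta_1\sum_p(1-\cos\theta_p)-m\sum_x\bar\Psi_x\sigma_3\Psi_x .$$

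The field $\Psi$ has two Dirac and two colour components, and we take the $\gamma_\mu$ Hermitian. The lattice is an $L^3$ torus, with $L\ge4$ even and antiperiodic fermions. In the normalisation of ref. [1], let $\Pi_E(B)$ be the second derivative of $-\ln Z$ along $V_e=e^{i\lambda B_e\sigma_\alpha}$, for $\alpha=1$ or $2$. Put $u_E=\langle\bar\Psi\sigma_3\Psi\rangle$.

**Theorem 3.** *For all $\beta_1\ge0$, $K>0$, $m>0$ and divergence-free $B$,*

$$\Pi_E(B)\ \ge\ \frac{3K^2u_E^2}{8+mu_E}\,\|B\|^2 . \tag{18}$$

*Proof.* The spin diagonalisation used in ref. [1] replaces $\gamma_\mu$ by the staggered signs. The representation (6) then holds with $w=K/2$, and with four $a$ modes and four $b$ modes per link. The site functional is the Berezin integral with the mass term, and

$$Q_e=\mathbf 1[N^a-N^b+(\partial\nu)_e=0].$$

The fermion determinant is positive at $V=1$, so $Z>0$. The staggered signs and the Berezin integral have the reflection properties used in Lemma 1, and its proof applies unchanged.

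Take $f=\sigma_2\otimes1$. Now $P_f$ commutes with $Q_e$, so $X=P_f$ and

$$[X^\dagger,X]=w^{-2}(4-N),\qquad N=N^a+N^b .$$

The eight Grassmann variables at a site must be supplied by its six links or by the mass term. Hence $6\langle N\rangle_e+2mu_E=8$, and

$$d:=\big\langle[X^\dagger,X]\big\rangle_e=\frac{4(8+mu_E)}{3K^2}.$$

The fermion determinant increases with $m$, so $u_E\ge0$ and $d>0$.

Here $V_e^\dagger\sigma_2V_e=\sigma_2+2B_e\sigma_3+\dots$ for $\alpha=1$. The calculation of section 4.1 therefore gives

$$-\tfrac12\Pi_E(B)-2u_E\sum_eh_eB_e\le\tfrac d2\|h\|^2 .$$

The choice $h=-2u_EB/d$ yields (18). The case $\alpha=2$ follows by the unbroken $U(1)$. ∎

As $m\to0$, the coefficient in (18) becomes $\frac38K^2u_E^2$. This is the dependence found in ref. [1] at lowest order and $\beta_1=0$. It now holds as a lower bound to all orders and at every $\beta_1$.

The prefactor 3 in (18) cannot be increased. For large $m$ one has $u_E\simeq4/m$, and the leading link contribution to $\ln Z$ is $K^2m^{-2}\cos2B_e$. Both sides of (18) are then asymptotic to $4K^2\|B\|^2/m^2$.

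We have not proved that $u_E$ survives as $m\to0$. The Euclidean action also has extra fermion doublers, and with them an extra symmetry. In the staggered variables, change the sign of the colour-2 field $\chi$ on even sites and of the colour-2 field $\bar\chi$ on odd sites. At $V=1$ this preserves the hopping and turns the triplet mass into a singlet. Any triplet vacuum of this action is therefore degenerate with a singlet one, and the choice between them is a question of vacuum alignment [18]. For the Hamiltonian (1), the singlet density $\epsilon_xq_x$ is small at strong coupling by (12), while the triplet order stays finite.

### 4.6 Relation to Superconductivity

The breaking proved above does not by itself give superconductivity. A static electromagnetic potential $A_e$ enters (1) through $U_e\to U_ee^{iA_e}$ in the hopping term. A shift of $\theta_e$ moves it into the plaquette term, as in the Ioffe–Larkin argument [19]. The second derivative of the free energy is then at most $\kappa\sum_p(\operatorname{curl}A)_p^2$. The model (1) thus has no electromagnetic Meissner effect.

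## 5 Conclusions and Outlook

We have shown that a strong but finite statistical gauge coupling produces a triplet holon condensate in the plane. The condensate generates mass terms of exact order $t^2/g^2$ for two $SU(2)$ gauge bosons, and none for the third. The implication from condensate to mass holds at all couplings, in both the Hamiltonian and the Euclidean formulation, and uses no numerical input. Only the existence of the condensate relies on the computer-assisted bound of refs. [10, 11].

The results have three main limitations. The threshold $\delta$ comes from a compactness argument and is not explicit. The $SU(2)$ field is treated as a background, so its own fluctuations are not included; in particular, we omit the instantons that are expected to give $B^3$ a small non-perturbative mass [5]. Finally, we have taken the holon gauge theory, at the relativistic filling used in ref. [1], as our starting point, and have not derived it from the Hubbard model.

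Lemma 3 reduces an explicit threshold to a lower bound on correlations in one finite block, a problem suited to the methods of ref. [10]. Including a weakly fluctuating $SU(2)$ field will require a gauge-invariant replacement for the pair source of section 3.3.
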